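# Error bounds for real-frequency cluster expansions in ultracold Fermi atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectra of resonant Fermi gases are often calculated from the first terms of a cluster expansion in the fugacity $z$, and these terms have been read as evidence of a pseudogap. The error of this procedure has been unknown. Here we bound it at every order, for any scattering length, in a box or a trap, uniformly in the size of the cloud and in the short-distance cutoff. At energy resolution $\sigma k_BT$, optimal truncation leaves an error of order $\exp(-c\sigma^2z^{-2/3})$. A resummation converges to the exact spectral function at every resolution, for all $z$ below a fixed threshold. We then prove that at small fugacity the exact spectrum has a back-bending pair branch, while at unitarity and on the BCS side the broadened density of states rises strictly through the chemical potential.

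---

Momentum-resolved spectroscopy measures the single-particle spectral function of an atomic Fermi gas across the BEC-BCS crossover [1]. Whether the normal state has a pseudogap remains disputed. A recent experiment on the uniform unitary gas reports one [2], while lattice Monte Carlo and real-frequency calculations confine it to a narrow range above $T_c$ [3].

Hu, Liu, Drummond and Dong [4] approached this question by expanding dynamical correlation functions in the fugacity. Their two-body term showed a second branch at negative energy, which they interpreted as pseudogap pairing. Diagrammatic versions followed [5], and Sun and Leyronas added the three-body term [6]. They found that it matters already at $z=0.3$ and can make the spectral function negative at $z=0.5$, and they left convergence open.

Existing rigorous results do not cover this system. The Ginibre-Ruelle theory of dilute quantum gases [7] needs a classically stable pair potential, and recent control of long times [8] needs weak coupling. Even the stability of the zero-range gas was established only recently, by Goto [9].

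In this Letter, we control the expansion at real frequencies and to all orders. We first prove convergence at complex times, with an explicit dependence on real time. This gives error bounds for broadened spectra and a resummation that converges at any resolution. We then decide the pseudogap question at small fugacity for the full many-body problem. All proofs are in the Appendix.

We set $\hbar=2M=k_BT=1$, where $M$ is the atomic mass, so that $z=e^\mu$. The contact interaction is regularized in the usual way [10], on a cubic lattice of spacing $b$:

$$
H=\sum_{\alpha=\uparrow,\downarrow}\sum_{x,y}c^\dagger_{x\alpha}(-\Delta_b+V)_{xy}c_{y\alpha}-U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad
\frac1{Ub^3}=\int_k\frac1{2\epsilon_k}-\frac1{8\pi a}. \tag{1}
$$

Here $\epsilon_k=2b^{-2}\sum_i(1-\cos k_ib)$, $\int_k$ means $\int d^3k/(2\pi)^3$ over the Brillouin zone, and $a$ is the scattering length. Hard walls confine the atoms to a region $\Lambda$ of characteristic size $R\ge1$. This is either a cube of side $R$ with $V=0$, or the region $V\le b^{-2}$ of the trap $V=x^2/R^2$.

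Let $\psi_k=b^{3/2}\sum_xe^{-ik\cdot x}c_{x\uparrow}$ and $Z={\rm Tr}\,z^{\mathcal N}e^{-H}$. For $\zeta=\tau+it$ define

$$
F(k,\zeta)=\frac{{\rm Tr}\big[z^{\mathcal N}e^{-(1-\zeta)H}\psi_k^\dagger e^{-\zeta H}\psi_k\big]}{R^3Z}=\int d\nu\,e^{\zeta\nu}I(k,\nu). \tag{2}
$$

The positive measure $I$ is the occupied spectral function at energy $\nu=\omega+\mu$. The full spectral function is $A=(1+e^\nu/z)I$. The cluster expansion is $F=\sum_{n\ge1}z^nF_n$, with corresponding terms $I_n$, and its $n$th term involves at most $n$ atoms.

In Theorems 1–3, the positive constants $b_0,z_0,C,c$ depend only on $a$, and can be taken equal for all $1/a\le0$. We assume $b\le b_0$ and $1/4\le\tau\le3/4$. These theorems hold for every $k$, and also with $F$ and $I$ replaced by $\int_kF$ and $\int_kI$.

**Theorem 1.** *$F(k,\tau+it)$ is analytic in $z$, and bounded by $C(1+|t|/R)^3$, in the disc*

$$
|z|\le z_t\equiv z_0(1+|t|)^{-3}. \tag{3}
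$$

*In particular, $|F_n|\le C(1+|t|/R)^3z_t^{-n}$.*

The condition says that a region of size $1+|t|$, the distance covered by a thermal atom, is usually empty.

An experiment integrates $I$ against a resolution function $\varphi$. Write $\varphi(\nu)e^{-\tau\nu}=\int dt\,\hat\varphi_\tau(t)e^{it\nu}$, so that $\int\varphi I=\int dt\,\hat\varphi_\tau(t)F(\tau+it)$.

**Theorem 2.** *For $0<z\le z_0$ and every $N$,*

$$
\Big|\int\varphi\Big(I-\sum_{n\le N}z^nI_n\Big)\Big|\le C\Big(\frac{2z}{z_0}\Big)^{N+1}\int dt\,|\hat\varphi_\tau(t)|\,(1+|t|)^{3N+3}\Big(1+\frac{|t|}R\Big)^3. \tag{4}
$$

*If $\varphi$ is a normalized Gaussian centered at $\nu$, with width $1/R\le\sigma\le1$, the error is at most*

$$
\frac{Ce^{-\tau\nu}}{\sigma}\left[\frac{Cz\,(N+1)^{3/2}}{\sigma^3}\right]^{N+1}. \tag{5}
$$

*At the best $N$ it is at most $C\sigma^{-1}e^{-\tau\nu}\exp(-c\sigma^2z^{-2/3})$.*

The case $N=2$ is the order computed in Ref. [4]. That approximation is thus accurate to $O(z^3)$ at fixed resolution, however large the cloud.

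The bound (5) deteriorates when $\sigma\lesssim z^{1/3}$. The same coefficients nevertheless determine the spectrum on finer scales. Put $\xi=\tan\pi(\zeta-\tfrac12)$, expand $F_n=\sum_mf_{nm}\xi^m$ about $\zeta=1/2$, and define

$$
F^{[N]}(t)=\sum_{n=1}^N\sum_{m=0}^{2N}\min\Big(1,2-\frac mN\Big)\,f_{nm}\,z^n\,(i\tanh\pi t)^m. \tag{6}
$$

This uses only imaginary-time data for at most $N$ atoms.

**Theorem 3.** *For $0<z\le z_0/64$, all $N\ge1$ and all real $t$,*

$$
\big|F(\tfrac12+it)-F^{[N]}(t)\big|\le C\big(|\tanh\pi t|^N+2^{-N}\big). \tag{7}
$$

*Hence $\int dt\,\hat\varphi_{1/2}F^{[N]}\to\int\varphi I$ whenever $\hat\varphi_{1/2}$ is integrable. For a Gaussian of any width $\sigma\le1$, the error is at most $C\sigma^{-1}e^{-\nu/2}\exp[-c(\sigma\ln N)^2]$.*

By the theorems of Montel and Vitali, the limits $R\to\infty$ and then $b\to0$ exist along subsequences. They inherit all these bounds for $z<z_0$ and $1/4<\tau<3/4$. We call any such limit the zero-range gas. Our conclusions hold for every choice of subsequence, and we do not prove that the limit is unique.

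The first two coefficients are independent of this choice and have their known forms [5,6]. In the uniform gas $I_1=e^{-\nu}\delta(\nu-k^2)$, and for $\nu<k^2$,

$$
I_2(k,\nu)=\int dE\,\rho(E)\int_Pe^{-E-P^2/2}\,\frac{\delta\big(\nu-E-P^2/2+(P-k)^2\big)}{(k^2-\nu)^2}, \tag{8}
$$

$$
\rho(E)=\frac{8\sqrt{E/2}}{a^{-2}+E/2}\,\theta(E)+\frac{32\pi}a\,\theta(1/a)\,\delta(E+2/a^2).
$$

In the trap these become

$$
I_n^{\rm trap}(k,\nu)=\int d^3x\,e^{-nx^2}I_n(k,\nu-x^2),\qquad n=1,2. \tag{9}
$$

A pseudogap is a depletion of the density of states $\int_kA$ near $\nu=\mu$. Since $\mu=\ln z\to-\infty$ as $z\to0$, testing for it requires control at energies that move with $z$. The exponential weight in Theorem 2 provides this control.

**Theorem 4.** *Consider the zero-range gas, uniform or trapped. Let $\sigma>0$ be arbitrary, and let $\chi$ be a smooth resolution function, positive on $(-\sigma,\sigma)$ and zero elsewhere.*

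*(i) For any $a$ and $\delta>0$ there is a $k_0$ with the following property. For each $k\ge k_0$ and all sufficiently small $z$, the curve $\chi*I(k,\cdot)$ has a local maximum within $\delta k$ of $\nu=-k^2$.*

*(ii) Let $1/a\le0$. For any $\nu_1$ and all sufficiently small $z$, the broadened density of states $D=\chi*\int_kA$ satisfies $D'(\nu)>0$ throughout $2\mu\le\nu\le\nu_1$.*

The back-bending branch of Ref. [4] therefore survives all higher orders. At unitarity and small fugacity, however, it comes with no dip in the density of states. Schneider and Randeria argued that back-bending at large $k$ does not by itself signal a pseudogap [11], and Mueller expected the high-temperature expansion to reveal one only on the BEC side [12]. Theorem 4 proves both expectations at small fugacity, for $1/a\le0$.

Our constants are poor. The value of $z_0$ given by the proof is many orders of magnitude below the $z\simeq0.4$ used at unitarity in Ref. [4]. We therefore certify none of the numerical spectra there, and say nothing about temperatures near $T_c$. Kinetic theory also suggests that the exponent 3 in Eq. (3) is not optimal.

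In conclusion, the cluster expansion of the spectral function of a resonant Fermi gas has rigorous remainders at all orders. In a fixed range of fugacities it determines the exact spectrum at arbitrary resolution. At sufficiently small fugacity, the unitary gas has a pair branch but no pseudogap in its broadened density of states.

**Appendix.** *Energy and trace bounds.* — Let $\gamma=(-\Delta_b)^{1/4}$, and let $d\Gamma$ denote second quantization. We first show that there is a $B\ge2$ such that, for $b\le b_0=\pi/\sqrt B$,

$$
H\ge d\Gamma(\gamma+V-B). \tag{A1}
$$

The argument is that of Goto's Proposition 2.1 [9], which rests on Lieb's spin-reflection positivity [13]. We run it with a modified dispersion, so as to retain some kinetic energy.

Put $h=\epsilon-\epsilon^{1/4}+B$, so that $(\epsilon+B)/2\le h\le\epsilon+B$. Using $4k^2/\pi^2\le\epsilon_k\le k^2$, and restricting the positive term to $k^2\le B$, we have

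$$
\int_k\Big(\frac1{2\epsilon}-\frac1{2h}\Big)=\int_k\frac{B-\epsilon^{1/4}}{2\epsilon h}\ge\frac{\sqrt B}{8\pi^2}-CB^{-1/4},
$$

with an absolute constant $C$. Fix $B$ so that this exceeds $1/(8\pi a)$. Then

$$
\frac1{Ub^3}>\int_k\frac1{2h}. \tag{A2}
$$

On a large enough periodic lattice, the positive matrix $\Phi=(2h)^{-1}$ therefore obeys $U\Phi_{xx}\le1$.

Identify a state of both spins with an operator $\Psi$ on the spinless Fock space. Then $H'=d\Gamma(h)-U\sum_x n_{x\uparrow}n_{x\downarrow}$ acts as

$$
H'\Psi=K\Psi+\Psi K-U\sum_xn_x\Psi n_x,\qquad K=\sum_{x,y}h_{xy}c_x^\dagger c_y.
$$

Take $\Psi_0=\bigoplus_n\wedge^n\Phi>0$. From $h\Phi+\Phi h=1$ we get $K\Psi_0+\Psi_0K=\sum_xc_x^\dagger\Psi_0c_x$. If $d$ annihilates the orbital $\Phi^{1/2}\delta_x$, then

$$
c_x\Psi_0c_x^\dagger=\Psi_0^{1/2}dd^\dagger\Psi_0^{1/2}\le\Phi_{xx}\Psi_0.
$$

Hence $H'\Psi_0\ge\sum_x(1-U\Phi_{xx})c_x^\dagger\Psi_0c_x\ge0$.

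By the Trotter formula, $e^{-\lambda H'}$ maps positive operators to positive operators. Thus $0\le e^{-\lambda H'}\Psi_0\le\Psi_0$ for all $\lambda\ge0$. Every Hermitian $\Psi$ lies between two multiples of $\Psi_0$, so the semigroup is bounded and $H'\ge0$. Restricting to states in $\Lambda$ and sending the period to infinity gives (A1).

Now fix $t$ and put $\kappa=896$. Divide $\Lambda$ into cells by a cubic grid of side $L$, where $L$ is a multiple of $b$ and

$$
10\kappa(1+|t|)\le L\le11\kappa(1+|t|).
$$

For a set $G$ of cells, let $\Pi_G$ project on configurations contained in $G$, and let $H_G=\Pi_GH\Pi_G$. Functions of $H_G$ are defined to vanish outside the range of $\Pi_G$.

Let $S$ be a set of $s$ cells, and $V_S$ the minimum of $V$ on $S$. For $G\subset S$, $n\ge1$ and $1/8\le\lambda\le1$, the $n$-atom trace obeys

$$
{\rm Tr}_n\,e^{-\lambda H_G}\le\frac{e^{Bn-V_S/8}}{n!}\Big(2sL^3\int_ke^{-\gamma_k/8}\Big)^n\le e^s(CL^3)^ne^{-V_S/8}. \tag{A3}
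$$

Here we used (A1), the min-max principle, the bound ${\rm Tr}\wedge^nX\le({\rm Tr}X)^n/n!$ for $X\ge0$, and Jensen's inequality to remove the walls from $\gamma$.

*Polynomial approximation of the propagator.* — Let $1/4\le{\rm Re}\,\zeta\le1$ and $|{\rm Im}\,\zeta|\le|t|$. Put $\eta=\kappa b/L<1$, and let $m$ be an integer with $m\eta\ge1$. We claim that there is a polynomial $p$ of degree less than $m$, independent of $G$, such that for at most $n$ atoms

$$
\|e^{-\zeta H_G}-p(H_G)\|\le4e^{(B+1)n-m\eta/2}. \tag{A4}
$$

This is a bound of Akhiezer's type [14]. It must contain no factor $1/\eta$, which would diverge as $b\to0$.

The spectrum of $H_G+Bn$ lies in $[0,J]$ with $J=23n/b^2$. Set $f(\theta)=\exp[-\zeta J\sin^2(\theta/2)]$. For complex $v$, completing the square gives

$$
-{\rm Re}(\zeta v^2)\le|\zeta|^2({\rm Im}\,v)^2/{\rm Re}\,\zeta.
$$

Hence $|f|\le\exp[4J\eta^2(1+|t|)^2]\le e^n$ on $|{\rm Im}\,\theta|\le\eta$.

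The function $f_\eta(\theta)=f(\theta+i\eta)+f(\theta-i\eta)$ has Fourier coefficients $2\cosh(j\eta)\hat f_j$. Let $\ell_j=1/(2\cosh j\eta)$ for $|j|\ge m$, and continue $\ell_j$ to $|j|<m$ along its tangent at $|j|=m$. Since $m\eta\ge1$, this sequence is convex in $|j|$, and it tends to zero. It is therefore the Fourier series of a nonnegative kernel $\ell$ [14], whose mass is $\ell_0\le(1+m\eta)e^{-m\eta}$.

The difference $f-\ell*f_\eta$ is a cosine polynomial of degree less than $m$, and so is a polynomial in $J\sin^2(\theta/2)$. Since $|\ell*f_\eta|\le2e^n\ell_0\le4e^{n-m\eta/2}$, the bound (A4) follows.

*Cell weights.* — We use decoupling by hard walls, as in Ref. [15]. Fix a lattice vector $r$ and drop the spin label $\uparrow$. Define

$$
O_G=e^{-(1-\zeta)H_G}\Big[\sum_xc_x^\dagger e^{-\zeta H_G}c_{x+r}\Big]\Pi_G,
$$

$$
X(G)={\rm Tr}\,z^{\mathcal N}O_G,\qquad Z(G)={\rm Tr}\,z^{\mathcal N}e^{-H_G}.
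$$

Their Möbius transforms are

$$
y(S)=\sum_{G\subset S}(-1)^{|S\setminus G|}X(G),\qquad w(S)=\sum_{G\subset S}(-1)^{|S\setminus G|}Z(G).
$$

For $S\ne\emptyset$ neither has a term of order $z^0$. We show that their $z^n$ coefficients satisfy

$$
|y_n(S)|,\ |w_n(S)|\le e^{-11s}(CL^3)^ne^{-V_S/8}. \tag{A5}
$$

We have $y_n(S)={\rm Tr}_n\,\mathcal O$, where $\mathcal O=\sum_{G\subset S}(-1)^{|S\setminus G|}O_G$. By the Cauchy-Schwarz inequality, on $n$ atoms

$$
\Big\|\sum_xc_x^\dagger Yc_{x+r}\Big\|\le n\|Y\|
$$

for any number-conserving $Y$. In particular $\|\mathcal O\|\le2^sC^n$.

To improve this, we combine polynomial approximation with locality, in the manner of Carne [16]. Replace both exponentials in $O_G$ by polynomials of degree less than $m$, and expand in the occupation basis. Each term is a history with fewer than $2m$ nearest-neighbor hops, shared among $n+1$ trajectories (one atom is removed and one is created). Its amplitude does not depend on $G$, and it contributes to $O_G$ exactly when it stays in $G$. The alternating sum over $G$ therefore cancels it unless it visits every cell of $S$.

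A stretch of at most $L/b$ hops meets at most eight cells. A history thus visits fewer than $8(2mb/L+n+1)$ cells. Choose

$$
m=\Big\lfloor\frac L{2b}\Big(\frac s8-n-1\Big)\Big\rfloor,\qquad\beta_*=\frac\kappa2\Big(\frac s8-n-1\Big).
$$

If $\beta_*\ge2$, then $m\eta\ge\beta_*-1\ge1$ and every history cancels. Only the errors (A4) remain, and they give $\|\mathcal O\|\le2^sC^ne^{-\beta_*/2}$. If $\beta_*<2$, the same estimate follows from $\|\mathcal O\|\le2^sC^n$. In both cases

$$
\|\mathcal O\|\le2^sC^ne^{-\kappa s/32}.
$$

To pass to the trace without counting lattice sites, use

$$
|{\rm Tr}\,\mathcal O|\le\|\mathcal O\|^{1/2}\,{\rm Tr}|\mathcal O|^{1/2}.
$$

The functional ${\rm Tr}|\cdot|^{1/2}$ is subadditive, by Rotfel'd's inequality [17]. Also, ${\rm Tr}|O_G|^{1/2}\le(ne^{Bn})^{1/2}\,{\rm Tr}_n\,e^{-(1-\tau)H_G/2}$. With (A3) we obtain

$$
|y_n(S)|\le\big(2^{3/2}e\,e^{-\kappa/64}\big)^s(CL^3)^ne^{-V_S/8}.
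$$

As $\kappa/64=14$, this implies (A5). The proof for $w_n$ is the same, with the single exponential $e^{-H_G}$.

*Proof of Theorem 1.* — Choose $z_0$ so that $|z|\le z_t$ implies $CL^3|z|\le1/2$. Summing (A5) over $n$ gives

$$
|y(S)|,\ |w(S)|\le e^{-11s-V_S/8}.
$$

Call two cells adjacent if they share a face. If $G_1$ and $G_2$ are disjoint and not adjacent, then

$$
Z(G_1\cup G_2)=Z(G_1)Z(G_2),\qquad X(G_1\cup G_2)=X(G_1)Z(G_2)+Z(G_1)X(G_2).
$$

Terms that move an atom from one part to the other have zero trace. The same identities hold for $w$ and $y$.

Let $\bar S$ consist of $S$ and its adjacent cells, so that $|\bar S|\le7s$. For a cell $Q\notin G$, Möbius inversion gives

$$
Z(G\cup Q)=Z(G)+\sum_{Q\in S\subset G\cup Q}w(S)Z(G\setminus\bar S),\qquad X(\Lambda)=\sum_Sy(S)Z(\Lambda\setminus\bar S), \tag{A6}
$$

where both sums run over connected $S$. At most $36^s$ connected sets of size $s$ contain a given cell.

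The standard polymer induction [15] on $|G|$ now shows that $Z(G)\neq0$ and $|Z(G\cup Q)/Z(G)-1|\le1/2$. Indeed, the induction hypothesis gives $|Z(G\setminus\bar S)/Z(G)|\le2^{7s}$, and $36\cdot2^7e^{-11}<1/(3e)$.

The weight $y(S)$ vanishes unless $S$ contains two sites separated by $r$. For connected $S$ this requires $s\ge|r|_\infty/L$. Assigning each $S$ to a cell where $V$ attains $V_S$, we find from (A6)

$$
\Big|\frac{X(\Lambda)}{Z}\Big|\le e^{-|r|_\infty/L}\sum_Qe^{-V_Q/8}\le Ce^{-|r|_\infty/L}\Big(1+\frac RL\Big)^3.
$$

The last step holds in both geometries. Finally,

$$
F=\frac{b^3}{R^3}\sum_re^{-ik\cdot r}\frac{X(\Lambda)}Z,
$$

while $\int_kF$ equals $R^{-3}X(\Lambda)/Z$ at $r=0$. Since $b^3\sum_re^{-|r|_\infty/L}\le CL^3$, both are bounded by $C(1+L/R)^3$. Cauchy's estimate then gives the bound on $F_n$. ∎

*Proof of Theorem 2.* — For $0<z\le z_0$, positivity of $I$ and Theorem 1 at $t=0$ give

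$$
|F(\tau+it)|\le F(\tau)\le C\quad\text{for all }t. \tag{A7}
$$

If $z\le z_t/2$, we bound the remainder by summing the tail of the convergent series. If $z>z_t/2$, we bound $F$ by (A7) and the first $N$ terms by Theorem 1. In both cases

$$
\Big|F-\sum_{n\le N}z^nF_n\Big|\le C(1+|t|/R)^3\,(2z/z_t)^{N+1}.
$$

Integration against $\hat\varphi_\tau$ gives (4).

For the Gaussian, $2\pi|\hat\varphi_\tau|=e^{-\tau\nu+\sigma^2(\tau^2-t^2)/2}$. The integral in (4) is then at most

$$
Ce^{-\tau\nu}\sigma^{-3N-4}\int du\,e^{-u^2/2}(1+|u|)^{3N+6},
$$

which gives (5). For the last assertion, take $N+1=\lfloor(\sigma^3/eCz)^{2/3}\rfloor$, or $N=0$ with (A7) if this integer vanishes. ∎

*Proof of Theorem 3.* — The variable $\xi$ maps the strip $1/4<\tau<3/4$ conformally onto the unit disc, and sends $\zeta=\tfrac12+it$ to $i\tanh\pi t$. The disc $|\xi|\le1/2$ corresponds to points with $|t|<1$. Theorem 1 and Cauchy's estimate in both variables therefore give

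$$
|f_{nm}|\le C\,2^m(8/z_0)^n.
$$

For $z\le z_0/64$, extending the sum over $n$ in (6) to infinity changes it by at most $C4^N8^{-N}$.

The extended sum is a de la Vallée Poussin mean of $F$ as a function of $\xi$: twice one Fejér mean minus another. By (A7) it is bounded by $3C$ on the unit disc. Its difference from $F$ is therefore bounded by $4C$, and vanishes to order $N$ at $\xi=0$. The Schwarz lemma gives (7), and dominated convergence gives the limit.

For the Gaussian rate, split the time integral at $|t|=(\ln N)/4\pi$. Below this time, $|\tanh\pi t|^N\le e^{-2\sqrt N}$. Above it, the Gaussian tail is at most $C\sigma^{-1}\exp[-(\sigma\ln N)^2/32\pi^2]$. ∎

*The two-body term.* — At fixed $b$, the one- and two-atom Hamiltonians are bounded and have finite range. Their exponential series converge absolutely, and $V$ varies by $O(1/R)$ across each connected term. Hence $R\to\infty$ gives the local-density form (9), and it suffices to treat the uniform gas.

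The ideal-gas part of $F_2$ is $-e^{-(2-\zeta)\epsilon_k}$, which contributes only at $\nu=\epsilon_k$. The rest comes from one $\uparrow\downarrow$ pair. The resolvent identity gives

$$
\Delta F_2=\int_qe^{-\zeta\epsilon_q}\oint\frac{d\Omega}{2\pi i}\,\frac{e^{-(1-\zeta)\Omega}\,\mathcal T_{k+q}(\Omega)}{(\Omega-\epsilon_k-\epsilon_q)^2}, \tag{A8}
$$

$$
\mathcal T_P^{-1}(\Omega)=-\frac1{Ub^3}+\int_p\frac1{\epsilon_p+\epsilon_{P-p}-\Omega}.
$$

As $b\to0$, $8\pi\mathcal T_P^{-1}\to1/a-\sqrt{P^2/4-\Omega/2}$ [9,10].

To take this limit inside (A8), let $\zeta$ be real; analyticity then covers the strip. As contour take the two rays leaving $\Omega_0=-2B-1$ at angles $\pm\pi/4$. The inequality $1/(u+v)\le(1/u+1/v)/4$ and (A2) give

$$
-\mathcal T_P^{-1}(\Omega_0)\ge\int_p\Big(\frac1{2\epsilon_p+2B}-\frac1{2\epsilon_p+2B+1}\Big)\ge c.
$$

On the upper ray, $\mathcal T_P^{-1}(\Omega)-\mathcal T_P^{-1}(\Omega_0)$ has argument in $[\pi/4,\pi]$, and the lower ray is its conjugate. Thus $|\mathcal T_P|\le C$ on the contour, uniformly in $P$ and $b$.

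The integrand of (A8) is therefore dominated by $Ce^{-\epsilon_q/4-{\rm Re}\,\Omega/4}(1+\epsilon_k)^{-2}$, which is also integrable over $k$. Collapse the contour onto the real axis and put $\nu=\Omega-q^2$. This gives (8) for $\nu<k^2$, with $\rho(E)=-{\rm Im}\,\mathcal T_0(E+i0)/\pi$.

*Proof of Theorem 4(i).* — Put $v=(\nu+k^2)/2k$. The delta function in (8) sets

$$
v=P_\parallel+(E-P^2/2)/2k,
$$

where $P_\parallel$ is the component of $P$ along $k$. Broadening, and the trap average (9), add shifts that vanish as $k\to\infty$. By dominated convergence, the weight of $4k^4\,\chi*I_2$ in a bounded window of $v$ tends to a fixed positive multiple of $\int e^{-v^2/2}dv$ over that window. This Gaussian form is known [6].

Divide $|v|\le\delta/2$ into three equal windows. For large $k$, the middle one carries strictly more weight than either neighbor. Fix such a $k$. On these windows $\chi*I_1$ vanishes, so Theorem 2 gives $\chi*I=z^2\chi*I_2+O(z^3)$ uniformly. For small $z$ the inequality between the weights persists, which forces an interior local maximum. ∎

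*Proof of Theorem 4(ii).* — For $u=-\nu>0$, put $g(\nu)=\int_kI_2(k,\nu)$. In the uniform gas, integrate (8) over $P-k$, including its direction. This gives

$$
g(\nu)=\frac1{4\pi^2}\int_0^\infty dE\,\rho(E)\int_Pe^{-E-E_c}\,\frac q{W},
$$

$$
E_c=P^2/2,\qquad q^2=E+E_c+u,\qquad W=(E-E_c)^2+4uq^2.
$$

Only $E\ge0$ occurs because $1/a\le0$. Hence $W\le q^4+4uq^2\le5q^4$, and

$$
-\partial_u\frac qW=\frac qW\Big(\frac{4q^2+4u}W-\frac1{2q^2}\Big)\ge\frac1{2qW}\ge\frac1{10q^5}.
$$

Keeping only $E,E_c\le1$, we find

$$
g>0,\qquad g'(\nu)\ge c(1+|\nu|)^{-5/2}\qquad(\nu<0). \tag{A9}
$$

By (9), the same bounds hold in the trap.

Apply (4) to $\int_kI$, with $N=2$, $\tau=1/3$ and $\varphi(\nu')=\chi'(\nu-\nu')(1+e^{\nu'}/z)$. It shows that $D'(\nu)$ differs from its second-order value by at most

$$
Cz^3e^{-\nu/3}(1+e^\nu/z), \tag{A10}
$$

where the constants now depend on $\chi$.

First let $2\mu\le\nu<-\sigma$. The term $I_1$ does not contribute. By (A9), the second-order value is

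$$
z^2\,\chi*\big[(1+e^\nu/z)g\big]'\ge cz^2(1+e^\nu/z)(1+|\nu|)^{-5/2}.
$$

The ratio of (A10) to this is at most $Cz^{1/3}(1+2|\ln z|)^{5/2}$, which tends to zero. So $D'>0$ on this range for small $z$.

On $[-\sigma,\nu_1]$ we have, uniformly,

$$
D'=D_0'+zD_1'+O(z^2),\qquad D_0=\chi*\int_ke^\nu I_1,\qquad D_1=\chi*\int_k(I_1+e^\nu I_2).
$$

Here $D_0$ is the broadened ideal density of states. It satisfies $D_0'\ge0$, with $D_0'>0$ for $\nu>-\sigma$. The function $D_1$ is smooth, and equals $\chi*(e^\nu g)$ for $\nu<-\sigma$.

By (A9) and continuity, $D_1'\ge c$ on some interval $[-\sigma,-\sigma+\delta']$. On the remaining interval $[-\sigma+\delta',\nu_1]$ we have $D_0'\ge c$. Thus $D'>0$ on all of $[2\mu,\nu_1]$ for small $z$. ∎

---

[1] J. T. Stewart, J. P. Gaebler, and D. S. Jin, Nature **454**, 744 (2008); J. P. Gaebler *et al.*, Nat. Phys. **6**, 569 (2010).

[2] X. Li *et al.*, Nature **626**, 288 (2024).

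[3] S. Jensen, C. N. Gilbreth, and Y. Alhassid, arXiv:2408.16676; C. H. Johansen, B. Frank, and J. Lang, arXiv:2311.03953.

[4] H. Hu, X.-J. Liu, P. D. Drummond, and H. Dong, Phys. Rev. Lett. **104**, 240407 (2010).

[5] X. Leyronas, Phys. Rev. A **84**, 053633 (2011); V. Ngampruetikorn, J. Levinsen, and M. M. Parish, arXiv:1309.0272; M. Barth and J. Hofmann, arXiv:1309.6573.

[6] M. Sun and X. Leyronas, Phys. Rev. A **92**, 053611 (2015).

[7] J. Ginibre, J. Math. Phys. **6**, 238 (1965); D. Ruelle, J. Math. Phys. **12**, 901 (1971); M. Duneau and B. Souillard, Commun. Math. Phys. **31**, 113 (1973).

[8] P. S. Madsen, P. T. Nam, H. Spohn, and M.-B. Tran, arXiv:2605.13499.

[9] Y. Goto, arXiv:2612.22150.

[10] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[11] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).

[12] E. J. Mueller, Rep. Prog. Phys. **80**, 104401 (2017).

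[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[14] N. I. Akhiezer, *Theory of Approximation* (Ungar, 1956); for convex Fourier coefficients, Y. Katznelson, *An Introduction to Harmonic Analysis*, Sec. I.4.

[15] J. Glimm, A. Jaffe, and T. Spencer, in *Constructive Quantum Field Theory* (Springer, 1973); C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971).

[16] T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).

[17] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IV.2.
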